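\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}

\begin{document}
\title{A short proof of Juschenko's theorem on logmodular matrix algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Juschenko's theorem that, in a suitable orthonormal basis, a logmodular subalgebra of $M_n(\mathbb{C})$ consists of all block upper triangular matrices of some shape. The main step is to observe that such an algebra contains every matrix whose range lies in a minimal invariant subspace.
\end{abstract}

\section{Introduction}

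Let $\A$ be a closed unital subalgebra of a unital $C^*$-algebra $\B$. Following D. Blecher and L. Labuschagne, \cite{BL}, we call $\A$ \textit{logmodular} in $\B$ if each positive invertible element of $\B$ is a limit of elements $a^*a$ with $a,a^{-1}\in\A$. By the Cholesky factorization, the algebras of block upper triangular matrices are examples in $M_n(\mathbb{C})$.

V. Paulsen and M. Raghupathi conjectured that, up to unitary equivalence, $M_n(\mathbb{C})$ has no other examples. They proved this for algebras containing the diagonal matrices, \cite[Theorem 2.2]{PR}. K. Juschenko, \cite{J}, settled the conjecture by reducing it to that case. Her reduction builds the diagonal matrix units one by one, using a lemma on directed graphs and two nested inductions.

Later B. V. R. Bhat and M. Kumar, \cite{BK}, showed that the invariant projections of a logmodular subalgebra of a factor are totally ordered, using Halmos' description of a pair of subspaces. With an additional reflexivity argument they described the logmodular subalgebras of all finite dimensional von Neumann algebras. Recently F. Jia and G. Ji, \cite{JJ}, proved an analogue for weakly closed algebras with factorization on a separable infinite dimensional Hilbert space. Their proof also starts from the fact that the invariant subspaces are totally ordered, and goes on to show that the algebra contains the block diagonal operators.

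In Theorem \ref{main} we prove Juschenko's theorem directly, by an argument about as long as the one given in \cite{PR} for the special case. It needs no reduction to algebras containing the diagonal, no comparison of invariant subspaces, and no structure theorem such as those of Burnside or Wedderburn. The new point is Lemma \ref{row}. We fix a minimal invariant subspace $V$ \textit{first}, and then factor a positive rank one matrix that does not vanish on $V$. Invariance forces the range of the factor into $V$, and minimality then yields the whole first block row.

The other ingredients are known, and we include their proofs. The compactness argument in Lemma \ref{factor} and the inductive passage to the lower right corner come from the proof of \cite[Theorem 2.2]{PR}. Particular rank one matrices are already factored in \cite{PR} (the matrix of all ones) and in \cite{J} (the diagonal matrix units). Multiplying one rank one element by the algebra to obtain others is familiar from proofs of Burnside's theorem, see \cite{HR}.

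We regard vectors in $\mathbb{C}^n$ as columns, so $xy^*$ is the matrix of the map $\xi\mapsto (y^*\xi)x$, and $e_1,\ldots,e_n$ is the standard basis. An \textit{algebra of block upper triangular matrices} is the set of \textit{all} block matrices $[a_{ij}]$ with $a_{ij}\in M_{n_i,n_j}(\mathbb{C})$ and $a_{ij}=0$ for $i>j$, where $n=n_1+\ldots+n_k$ is fixed. A \textit{minimal invariant subspace} of $\A\subseteq M_n(\mathbb{C})$ is one that is minimal among the non-zero subspaces $V\subseteq\mathbb{C}^n$ with $\A V\subseteq V$. It exists because the dimension is finite, and it may be $\mathbb{C}^n$.

\section{The block triangular form of a logmodular subalgebra of $M_n(\mathbb{C})$.}

Logmodularity enters only through the first of our two lemmas.

\begin{lemma}\label{factor}
If $\A$ is logmodular in a finite dimensional $C^*$-algebra $\B$, then
\begin{equation}\label{F}
\text{every positive } b\in\B \text{ equals } a^*a \text{ for some } a\in\A.
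\end{equation}
\end{lemma}
\begin{proof}
Since $b$ is a limit of positive invertible elements, $b=\lim a_k^*a_k$ with $a_k\in\A$. The numbers $\|a_k\|^2=\|a_k^*a_k\|$ are bounded, so a subsequence of $(a_k)$ converges to some $a\in\A$, and $b=a^*a$.
\end{proof}

\begin{lemma}\label{row}
Let $\A$ be a unital subalgebra of $\B=M_n(\mathbb{C})$ satisfying \eqref{F}, and let $V$ be a minimal invariant subspace of $\A$. Then $\A$ contains every matrix with range in $V$.
\end{lemma}
\begin{proof}
Let $y\notin V^{\perp}$ and write $yy^*=a^*a$ with $a\in\A$. Then $\ker a=y^{\perp}$, so $a=xy^*$ for some $x\neq 0$. Since $y\notin V^\perp$, we have $\mathbb{C}x=aV\subseteq V$. Hence $\A x$ is a non-zero invariant subspace of $V$, and $\A x=V$ by minimality. Therefore
$$\{vy^*:v\in V\}=\A xy^*=\A a\subseteq\A.$$
The vectors $y$ outside the proper subspace $V^{\perp}$ span $\mathbb{C}^n$, so $vy^*\in\A$ for all $v\in V$ and all $y\in\mathbb{C}^n$. Finally, a matrix with columns $v_1,\ldots,v_n\in V$ equals $\sum_j v_je_j^*$.
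\end{proof}

The theorem follows by removing one block row at a time.

\begin{theorem}\label{main}
Every unital subalgebra $\A$ of $\B=M_n(\mathbb{C})$ satisfying \eqref{F}, and in particular every logmodular subalgebra, is unitarily equivalent to an algebra of block upper triangular matrices.
\end{theorem}
\begin{proof}
We use induction on $n$. Let $V$ be a minimal invariant subspace of $\A$ and $m=\dim V$. If $m=n$, which includes the case $n=1$, then $\A=M_n(\mathbb{C})$ by Lemma \ref{row}.

Let $m<n$. Unitary conjugation preserves \eqref{F}, so we may assume that $V=\mathbb{C}^m\oplus 0$. Since $V$ is invariant, the lower left blocks of the elements of $\A$ vanish, and their lower right blocks form a unital subalgebra $\A_1$ of $M_{n-m}(\mathbb{C})$. By Lemma \ref{row},
\begin{equation}\label{blocks}
\A=\left\{\begin{pmatrix}X&Y\\0&Z\end{pmatrix}: X\in M_m(\mathbb{C}),\ Y\in M_{m,n-m}(\mathbb{C}),\ Z\in\A_1\right\}.
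\end{equation}
Given a positive $b\in M_{n-m}(\mathbb{C})$, use \eqref{F} to write
$$\begin{pmatrix}1_m&0\\0&b\end{pmatrix}
=\begin{pmatrix}X&Y\\0&Z\end{pmatrix}^*\begin{pmatrix}X&Y\\0&Z\end{pmatrix}
=\begin{pmatrix}X^*X&X^*Y\\Y^*X&Y^*Y+Z^*Z\end{pmatrix}$$
with $Z\in\A_1$. The square matrix $X$ is unitary, so $X^*Y=0$ gives $Y=0$, and $b=Z^*Z$. Thus $\A_1$ satisfies \eqref{F} in $M_{n-m}(\mathbb{C})$. By induction there is a unitary $U$ such that $U\A_1U^*$ is an algebra of block upper triangular matrices. By \eqref{blocks}, so is $(1_m\oplus U)\A(1_m\oplus U)^*$.
\end{proof}

We end with two known consequences. The first is the extension to all finite dimensional $C^*$-algebras, due to Bhat and Kumar, \cite{BK}.

\begin{corollary}
Let $\A$ be logmodular in $\B_1\oplus\ldots\oplus\B_r$, where $\B_i=M_{d_i}(\mathbb{C})$. Then $\A=\A_1\oplus\ldots\oplus\A_r$, where each $\A_i\subseteq\B_i$ is unitarily equivalent to an algebra of block upper triangular matrices.
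\end{corollary}
\begin{proof}
If $a^*a\in\B_i$ then $a\in\B_i$. Hence, by Lemma \ref{factor}, $\A_i=\A\cap\B_i$ satisfies \eqref{F} in $\B_i$. In particular $\A_i$ contains a unitary of $\B_i$, and so it contains the unit of $\B_i$ by the Cayley--Hamilton theorem. It follows that $\A=\A_1\oplus\ldots\oplus\A_r$, and Theorem \ref{main} applies to each summand.
\end{proof}

The second is the application made in \cite{J}. It follows from Theorem \ref{main} because contractive unital Hilbert space representations of algebras of block upper triangular matrices are completely contractive, see \cite{PPW}.

\begin{corollary}
Contractive unital representations of a logmodular subalgebra of $M_n(\mathbb{C})$ on a Hilbert space are completely contractive.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BK} B. V. R. Bhat, M. Kumar, \textit{Lattices of logmodular algebras}, Publ. Res. Inst. Math. Sci. 60 (2024), 507--537.

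\bibitem{BL} D. P. Blecher, L. E. Labuschagne, \textit{Logmodularity and isometries of operator algebras}, Trans. Amer. Math. Soc. 355 (2003), 1621--1646.

\bibitem{HR} I. Halperin, P. Rosenthal, \textit{Burnside's theorem on algebras of matrices}, Amer. Math. Monthly 87 (1980), 810.

\bibitem{JJ} F. Jia, G. Ji, \textit{Partial factorization and reflexivity of operator algebras}, arXiv:2609.27479 (2026).

\bibitem{J} K. Juschenko, \textit{A description of the logmodular subalgebras in the finite dimensional $C^*$-algebras}, arXiv:1003.3123 (2010).

\bibitem{PPW} V. I. Paulsen, S. C. Power, J. D. Ward, \textit{Semi-discreteness and dilation theory for nest algebras}, J. Funct. Anal. 80 (1988), 76--87.

\bibitem{PR} V. I. Paulsen, M. Raghupathi, \textit{Representations of logmodular algebras}, Trans. Amer. Math. Soc. 363 (2011), 2627--2640.

\end{thebibliography}

\end{document}
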